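\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[The Orlik-Terao algebra via interpolation]%
{The Orlik-Terao algebra and blowups of $\PP^2$\\ via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A theorem of Schenck \cite{Sch} computes the cohomology of a
divisor $D_{\A}$ on the blowup of $\PP^2$ at the singular points of a
line arrangement $\A$, and identifies the Orlik-Terao algebra $C(\A)$
with the coordinate ring of the image of $|D_{\A}|$. We give a short
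proof. The sections of $D_{\A}$ are found by Lagrange interpolation
along the lines of $\A$, and the higher cohomology vanishes because the
lines become disjoint on the blowup. The same method turns Schenck's
inequality for nets into an exact formula. We also write down a scroll
containing $\mathrm{Proj}(C(\A))$ for every non-local component of the
first resonance variety.
\end{abstract}
\maketitle

\section{Introduction}
Let $\A$ be an arrangement of $d$ lines $V(\alpha_i)$ in $\PP^2$. The
reciprocals $1/\alpha_i$ generate the Orlik-Terao algebra $C(\A)$
\cite{OT}, \cite{Ter}. In \cite{Sch}, Schenck shows that after clearing
denominators they span a \emph{complete} linear system $|D_{\A}|$ on
the blowup $X$ of $\PP^2$ at the singular points of $\A$, and that
$D_{\A}$ has no higher cohomology. Completeness is what makes the
theorem useful: it converts a decomposition of $D_{\A}$ into
determinantal equations for $C(\A)$.

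The proof in \cite{Sch} goes through the ideal of $(d-1)$-fold products
of the $\alpha_i$. One localizes to see that this ideal defines a fat
point scheme, and applies the Hilbert-Burch theorem to see that it is
saturated. Serre duality, Riemann-Roch and a double count then give the
vanishing. Later work extends this approach.
Anzis-Garrousian-Toh\v{a}neanu \cite{AGT} generalize the localization,
Garrousian-Simis-Toh\v{a}neanu \cite{GST} use the same syzygy matrix in
all dimensions, and Burity-Toh\v{a}neanu-Xie \cite{BTX} treat products
of any length. Much more general vanishing theorems, on wonderful and
augmented wonderful varieties, are due to Eur-Fink-Larson \cite{EFL}
and Crowley-Larson \cite{CL}.

The work closest in method to ours is that of Cooper-Harbourne-Teitler
\cite{CHT}. They bound the Hilbert function of a fat point scheme from
above and below by taking residuals with respect to one line after
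another. For the scheme at hand the successive intersections have
degrees $d-1,\ldots,1$, so their bounds agree, which gives a second
route to Schenck's theorem. Restriction to a line is of course a
classical device. Our observation is that here one can restrict to all
the lines at once. Each line reads off one coefficient of a section,
and what is left over is zero for reasons of degree. The resulting
proof of Theorem~\ref{sections} takes two paragraphs, and uses no
localization, free resolution, duality, Riemann-Roch, or induction on
the arrangement.

The next section fixes notation and lists the results. We prove the
main theorem in \S 3, and treat its application to nets and scrolls in
\S 4.

\section{Background}
Throughout, $\A$ consists of $d \ge 2$ distinct lines
$L_i=V(\alpha_i)$ in the complex projective plane, and
\[
\alpha=\alpha_1\cdots\alpha_d, \qquad l_i=\alpha/\alpha_i .
\]
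The set of intersection points is $L_2(\A)$, and $\mu(p)+1$ is the
number of lines through $p\in L_2(\A)$. Sums over $p$ range over
$L_2(\A)$.

\subsection{Logarithmic forms and $R^1(\A)$}
For $a\in\C^d$ put $\omega_a=\sum a_i\,d\alpha_i/\alpha_i$, a rational
one-form on $\C^3$. The $\C$-algebra generated by these forms is the
Orlik-Solomon algebra \cite{OS}. Thus the first resonance variety
$R^1(\A)\subseteq\PP^{d-1}$ is the set of $[a]$ such that
$\omega_a\wedge\omega_b=0$ for some $b\notin\C a$. A point $p$ with
$\mu(p)\ge 2$ contributes a \emph{local} component, made up of the
vectors which have coordinate sum zero and are supported on the lines
through $p$. These notions are needed only in \S 4.

\subsection{The Orlik-Terao algebra}
Let $R=\C[y_1,\ldots,y_d]$.
\begin{defn}
To a linear relation $\sum_{i\in\Lambda}c_i\alpha_i=0$ attach the
polynomial
\[
\sum_{i\in\Lambda}c_i\prod_{j\in\Lambda\setminus\{i\}}y_j .
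\]
These polynomials generate the Orlik-Terao ideal $I$, and $C(\A)=R/I$.
\end{defn}

\subsection{Blowups of $\PP^2$}
Let $\pi\colon X\to\PP^2$ be the blowup at $L_2(\A)$. Write $E_p$ for
the exceptional curves, $E_0$ for the pullback of a general line, and
$\widetilde L_i$ for the strict transform of $L_i$. The $E_p$ are
disjoint copies of $\PP^1$ with $E_p^2=-1$. Lines through $p$ have
distinct directions, so the $\widetilde L_i$ are also disjoint copies
of $\PP^1$. We use two standard facts \cite[\S V.3]{Har}.
\begin{enumerate}
\item[(a)] $H^0(tE_0-\sum a_pE_p)$ is the space of forms $f$ of degree
$t$ with $\mult_pf\ge a_p$ for all $p$. The divisor of the section
$f\neq 0$ is the strict transform of $V(f)$ plus
$\sum(\mult_pf-a_p)E_p$.
\item[(b)] $H^q(tE_0)\simeq H^q(\PP^2,\OO(t))$ for all $q$ and $t$.
This is \cite[V.3.4]{Har} combined with the projection formula.
\end{enumerate}
Schenck's divisor is
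\[
D_{\A}=(d-1)E_0-\sum_p\mu(p)E_p .
\]
\begin{exm}
For $\A=V(xyz)$, the sections of $D_{\A}$ are the conics through the
three coordinate points. They have basis $l_1=yz$, $l_2=xz$, $l_3=xy$,
and the coefficient of $yz$ in such a conic is found by setting $x=0$.
We will see that every arrangement behaves in this way.
\end{exm}

\subsection{Main results}
The main theorem of \cite{Sch} says that the $l_i$ are a basis of
$H^0(D_{\A})$, that $H^1(D_{\A})=H^2(D_{\A})=0$, and hence that $C(\A)$
is the homogeneous coordinate ring of the image of
\[
\phi_{\A}\colon X\longrightarrow\PP(H^0(D_{\A})^\vee).
\]
We prove this in Theorem~\ref{sections} and Corollary~\ref{ring}.
Theorem~\ref{geometry} recovers Schenck's description of $\phi_{\A}$,
including the fact that $D_{\A}$ is nef and not ample.
Theorems~\ref{net} and~\ref{scroll} recover and sharpen his results on
nets and scrolls. No result of \cite{Sch} is used. The regularity bound
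in that paper does not depend on the blowup, and we do not revisit it.

\section{From $H^0(D_{\A})$ to the Orlik-Terao algebra}

\begin{thm}[{\cite[Theorem 3.3]{Sch}}]\label{sections}
The forms $l_1,\ldots,l_d$ are a basis of $H^0(D_{\A})$, and
$H^1(D_{\A})=H^2(D_{\A})=0$.
\end{thm}
\begin{proof}
At least $\mu(p)$ factors of $l_i$ vanish at $p$, so
$l_i\in H^0(D_{\A})$. On the line $L_i$, every $l_j$ with $j\ne i$ is
zero, while $l_i$ is a nonzero binary form with divisor
$\sum_{p\in L_i}\mu(p)\,p$. In particular the $l_i$ are independent. If
$f\in H^0(D_{\A})$, then $f|_{L_i}$ vanishes on this divisor and has
the same degree as $l_i|_{L_i}$, so $f|_{L_i}=c_i\,l_i|_{L_i}$ for a
constant $c_i$. The form
\[
f-\sum_{i=1}^d c_il_i
\]
has degree $d-1$ and vanishes on $d$ lines, so it is zero.

For the higher cohomology, put $E=\sum E_p$. Since
$\sum\widetilde L_i\sim dE_0-\sum(\mu(p)+1)E_p$,
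\[
D_{\A}\sim -E_0+E+\sum_i\widetilde L_i .
\]
We have $(-E_0+E)\cdot E_p=-1$ and
$D_{\A}\cdot\widetilde L_i=d-1-\sum_{p\in L_i}\mu(p)=0$. Restricting to
the disjoint curves $E_p$, and to the disjoint curves $\widetilde L_i$,
therefore gives exact sequences
\begin{gather*}
0\longrightarrow\OO_X(-E_0)\longrightarrow\OO_X(-E_0+E)\longrightarrow
\bigoplus_p\OO_{\PP^1}(-1)\longrightarrow 0,\\
0\longrightarrow\OO_X(-E_0+E)\longrightarrow\OO_X(D_{\A})\longrightarrow
\bigoplus_i\OO_{\PP^1}\longrightarrow 0.
\end{gather*}
The sheaves on the right have no higher cohomology, and by (b) neither
does $\OO_X(-E_0)$. Hence the same is true of $\OO_X(-E_0+E)$, and then
of $\OO_X(D_{\A})$.
\end{proof}

From now on we use this basis to write $\phi_{\A}=(l_1:\cdots:l_d)$.

\begin{thm}[{cf.\ \cite[Theorem 3.4]{Sch}}]\label{geometry}
The system $|D_{\A}|$ has no base points, and $\phi_{\A}$
\begin{enumerate}
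\item embeds $\pi^{-1}(\PP^2\setminus\A)$, unless all the lines are
concurrent;
\item contracts $\widetilde L_i$ to the $i^{th}$ coordinate point;
\item embeds $E_p$ as a rational normal curve of degree $\mu(p)$.
\end{enumerate}
In particular, $D_{\A}$ is nef and is not ample.
\end{thm}
\begin{proof}
By (a), the section $l_i$ has divisor
$\sum_{j\ne i}\widetilde L_j+\sum_{p\notin L_i}E_p$. So at each point
of $\widetilde L_i$ it is the only basis element which does not vanish.
This gives (2). Evaluating at the points $\widetilde L_i\cap E_p$ now
shows that the $\mu(p)+1$ sections $l_i$ with $p\in L_i$ stay
independent on $E_p$. As $D_{\A}\cdot E_p=\mu(p)$, they form a basis of
$H^0(\OO_{\PP^1}(\mu(p)))$, which gives (3).

On $\PP^2\setminus\A$ no $l_i$ vanishes, and $\phi_{\A}$ is the linear
map $(\alpha_1:\cdots:\alpha_d)$ followed by inversion on the torus of
$\PP^{d-1}$. The linear map is an embedding when the lines are not
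concurrent, which gives (1). We have found a nonvanishing section at
every point of $X$, so $D_{\A}$ is nef. By (2) it is not ample.
\end{proof}

The exception in (1) is necessary, since for concurrent lines the image
is a curve. To pass from the $l_i$ to $C(\A)$ one needs the relations
among the $1/\alpha_i$. These are known \cite{PS}, \cite{ST}, and are
quoted without proof in \cite{Sch}. For completeness we include a
proof, which is a version of the usual argument by broken circuits and
deletion-restriction.

\begin{lem}\label{kernel}
The kernel of the map $R\to\C[1/\alpha_1,\ldots,1/\alpha_d]$ given by
$y_i\mapsto 1/\alpha_i$ is $I$.
\end{lem}
\begin{proof}
A generator of $I$ maps to
$(\sum_{i\in\Lambda}c_i\alpha_i)/\prod_{i\in\Lambda}\alpha_i=0$. Call a
monomial $y^n=\prod y_i^{n_i}$ \emph{standard} if no $\alpha_j$ lies in
the span of $\{\alpha_i: i>j,\ n_i>0\}$. If $y^n$ is not standard, a
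relation $\alpha_j=\sum c_i\alpha_i$ of this kind gives
$y^n\equiv\sum c_i\,y^ny_j/y_i$ modulo $I$. This lowers the weight
$\sum i\,n_i$, so the standard monomials span $R/I$.

It remains to show that their images are independent. We prove this by
induction on $d$, for any list of nonzero linear forms on any vector
space, the case $d=0$ being trivial. Suppose there is a nontrivial
relation, and let $e$ be the largest exponent of $y_d$ occurring in it.
If $e=0$, delete $\alpha_d$. If $e>0$, then by standardness no earlier
$\alpha_j$ is a multiple of $\alpha_d$. So we may multiply the relation
by $\alpha_d^e$ and restrict to $V(\alpha_d)$, which keeps exactly the
terms with $n_d=e$. In both cases we obtain a nontrivial relation among
standard monomials for a list of $d-1$ nonzero forms, a contradiction.
\end{proof}

\begin{cor}[\cite{Sch}]\label{ring}
The ideal of $\phi_{\A}(X)\subseteq\PP(H^0(D_{\A})^\vee)$ is $I$, so
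its homogeneous coordinate ring is $C(\A)$.
\end{cor}
\begin{proof}
By Theorem~\ref{sections} the ambient space has coordinate ring $R$. A
form $g\in R_t$ vanishes on the image exactly when
$g(l_1,\ldots,l_d)=\alpha^t\,g(1/\alpha_1,\ldots,1/\alpha_d)$ is zero.
Now apply Lemma~\ref{kernel}.
\end{proof}

\section{Nets, resonance, and scrolls}
A matrix $\gamma$ of linear forms is \emph{$1$-generic} if
$u^{T}\gamma v\ne 0$ for all nonzero constant vectors $u$ and $v$. The
$2\times 2$ minors of a $1$-generic $2\times q$ matrix define a
rational normal scroll (possibly a cone) of codimension $q-1$, and are
resolved by the Eagon-Northcott complex; see
\cite[Chapter 6 and Appendix 2]{Eis}. For $q\ge 3$ they have linear
syzygies. We describe two ways to find such minors in $I$.

\subsection{Nets and the residual divisor}
\begin{defn}
Let $k\ge 3$. A \emph{$(k,m)$-net} is a partition of $\A$ into classes
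$\A_1,\ldots,\A_k$ of $m$ lines each, together with a set of points
$Z$, such that lines from different classes meet in $Z$, and each point
of $Z$ is on exactly one line of each class.
\end{defn}
Thus $d=km$, and each line contains $m$ points of $Z$. Let $F_j$ be the
product of the forms in the class $\A_j$, and let $j(i)$ be the index
of the class containing $L_i$. Following \cite{Sch}, put
\[
A=mE_0-\sum_{p\in Z}E_p,\qquad B=D_{\A}-A .
\]
In \cite[Theorem 4.10]{Sch}, the value of $h^0(A)$ is deduced from work
of Falk-Yuzvinsky \cite{FY}, and a lower bound for $h^0(B)$ from
Riemann-Roch. Interpolation gives both. The statement about $A$ is also
a special case of Max Noether's $AF+BG$ theorem.

\begin{thm}\label{net}
For a $(k,m)$-net, $F_1$ and $F_2$ are a basis of $H^0(A)$, and
$H^0(B)$ is isomorphic to the space of linear relations among the $km$
forms $F_{j(i)}/\alpha_i$ of degree $m-1$. In particular,
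\[
h^0(A)=2\quad\text{and}\quad h^0(B)\ge km-\binom{m+1}{2}.
\]
\end{thm}
\begin{proof}
Every $F_j$ lies in $H^0(A)$, and $F_1,F_2$ are coprime. Let
$G\in H^0(A)$, and choose $L\in\A_1$ and $L'\in\A_2$. Comparing zeros
gives $G|_L=tF_2|_L$ and $G|_{L'}=sF_1|_{L'}$ with $s,t\in\C$. So
$G-sF_1-tF_2$ is divisible by the equations of $L$ and $L'$. The
quotient has degree $m-2$, and has $m-1$ zeros on each of the other
$m-1$ lines of $\A_1$. It therefore vanishes on these lines, and so is
zero.

The smaller of $\mult_pF_1$ and $\mult_pF_2$ is $1$ for $p\in Z$ and
$0$ otherwise. Hence a form $g$ lies in $H^0(B)$ if and only if $F_1g$
and $F_2g$ lie in $H^0(D_{\A})$. By coprimality, $g\mapsto(F_2g,-F_1g)$
identifies $H^0(B)$ with the pairs $(u,v)$ of sections of $D_{\A}$ such
that $F_1u+F_2v=0$. By Theorem~\ref{sections} we may write
$u=\sum u_il_i$ and $v=\sum v_il_i$, and the equation becomes
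\[
\sum_{i=1}^d(u_iF_1+v_iF_2)\,l_i=0 .
\]
Restricting to $L_i$ shows that $u_iF_1+v_iF_2$ vanishes there. The
elements of $H^0(A)$ vanishing on $L_i$ form a proper subspace
containing $F_{j(i)}$, so $u_iF_1+v_iF_2=c_iF_{j(i)}$ for a constant
$c_i$. Dividing by $\alpha$ gives $\sum c_iF_{j(i)}/\alpha_i=0$.
Conversely, each such relation determines a unique solution $(u,v)$.
The inequality holds because the forms of degree $m-1$ span a space of
dimension $\binom{m+1}{2}$.
\end{proof}

As in \cite{Sch}, the multiplication
$H^0(A)\otimes H^0(B)\to H^0(D_{\A})=R_1$ now gives a $2\times h^0(B)$
matrix of linear forms. It is $1$-generic because a product of nonzero
forms is nonzero. Its minors vanish on $\phi_{\A}(X)$, so they lie in
$I$ by Corollary~\ref{ring}.

\begin{exm}\label{fermat}
For $m\ge 2$, the factors of $x^m-y^m$, $y^m-z^m$ and $z^m-x^m$ form a
$(3,m)$-net. The $m$ quotients $F_{j(i)}/\alpha_i$ from one class are a
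basis for the forms of degree $m-1$ in two of the variables. The three
classes together span a space of dimension $3m-3$, so $h^0(B)=3$ for
every $m\geq 2$. The numerical lower bound is $m(5-m)/2$, which gives
no information once $m\ge 5$.
\end{exm}

\subsection{Scrolls from logarithmic forms}
The scroll in \cite[Corollary 4.11]{Sch} comes from the numerical
bound, and is obtained for nets with $k\ge m$. A direct construction
removes this restriction. Its input is a vanishing product of
logarithmic forms; such products are studied in connection with
critical points by Cohen-Denham-Falk-Varchenko \cite{CDFV}. For
$a\in\C^d$ and $v\in\C^3$, put
\[
\lambda(a,v)=\sum_{i=1}^d a_i\,\alpha_i(v)\,y_i\in R_1 .
\]
The substitution $y_i\mapsto 1/\alpha_i$ sends $\lambda(a,v)$ to
$\omega_a(v)$, the value of $\omega_a$ on the constant vector field
$v$. The $1/\alpha_i$ are independent, so for $v\ne 0$ we have
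$\omega_a(v)=0$ exactly when $a$ is supported on the lines through
$[v]$. In particular $\omega_a\ne 0$ if $a\ne 0$.

\begin{thm}\label{scroll}
Let $a,b\in\C^d$ be independent, with $\omega_a\wedge\omega_b=0$, and
let $v_1,v_2,v_3$ be a basis of $\C^3$. Then $I$ contains the
$2\times 2$ minors of
\[
\gamma=\begin{bmatrix}
\lambda(a,v_1)&\lambda(a,v_2)&\lambda(a,v_3)\\
\lambda(b,v_1)&\lambda(b,v_2)&\lambda(b,v_3)
\end{bmatrix}.
\]
If $[a]$ lies on no local component of $R^1(\A)$, then $\gamma$ is
$1$-generic.
\end{thm}
\begin{proof}
The minors map to the coefficients of $\omega_a\wedge\omega_b$, so they
lie in $I$ by Lemma~\ref{kernel}. If $\gamma$ is not $1$-generic, then
$\omega_c(v)=0$ for some $v\ne 0$ and some nonzero $c$ in the span of
$a$ and $b$. Contracting
$\omega_a\wedge\omega_c=\omega_b\wedge\omega_c=0$ with $v$ gives
$\omega_a(v)=\omega_b(v)=0$, so $a$ and $b$ are supported on the lines
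through $[v]$. Contracting $\omega_a\wedge\omega_b=0$ with the Euler
field gives $(\sum a_i)\,\omega_b=(\sum b_i)\,\omega_a$, so both sums
are zero. Since $a$ and $b$ are independent, at least three lines pass
through $[v]$, and $[a]$ lies on the local component of that point.
\end{proof}

\begin{cor}
If $R^1(\A)$ has a non-local component, then $\mathrm{Proj}(C(\A))$ is
contained in a scroll of codimension two. This is the case for every
$(k,m)$-net with $m\ge 2$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{scroll} to a general point of the component. For a
net, take $\omega_a=d\log(F_1/F_3)$ and $\omega_b=d\log(F_2/F_3)$. By
Theorem~\ref{net} there are constants with $sF_1/F_3+tF_2/F_3=1$, so
$\omega_a\wedge\omega_b=0$. The support of $a$ is $\A_1\cup\A_3$, and
these lines are not concurrent when $m\ge 2$.
\end{proof}

\vskip .1in
\noindent{\bf Concluding remarks and questions}
\begin{enumerate}
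\item Interpolation also gives the equality
$\bigcap_pI_p^{\mu(p)}=\langle l_1,\ldots,l_d\rangle$ on which the
proof in \cite{Sch} is built, where $I_p$ is the ideal of $p$. If a
form $f$ lies in the left side, then $f|_{L_i}=(g_il_i)|_{L_i}$ for
some forms $g_i$, and $f-\sum g_il_i$ is a multiple of
$\alpha=\alpha_1l_1$.
\item The proofs in \S 3 are valid over any algebraically closed field.
\item For a $(3,m)$-net with $m\ge 2$, the three partial derivatives of
the identity $F_3=sF_1+tF_2$ are independent relations of the kind
appearing in Theorem~\ref{net}, so $h^0(B)\ge 3$. Does equality always
hold, as it does in Example~\ref{fermat}?
\end{enumerate}

\begin{thebibliography}{CDFV}

\bibitem[AGT]{AGT} B.~Anzis, M.~Garrousian, \c{S}.~Toh\v{a}neanu,
\emph{Generalized star configurations and the Tutte polynomial},
arXiv:1604.01311.

\bibitem[BTX]{BTX} R.~Burity, \c{S}.~Toh\v{a}neanu, Y.~Xie,
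\emph{Ideals generated by $a$-fold products of linear forms have linear
graded free resolution}, arXiv:2004.07430.

\bibitem[CDFV]{CDFV} D.~Cohen, G.~Denham, M.~Falk, A.~Varchenko,
\emph{Vanishing products of one-forms and critical points of master
functions}, arXiv:1010.3743.

\bibitem[CHT]{CHT} S.~Cooper, B.~Harbourne, Z.~Teitler,
\emph{Combinatorial bounds on Hilbert functions of fat points in
projective space}, arXiv:0912.1915.

\bibitem[CL]{CL} C.~Crowley, M.~Larson,
\emph{Cohomological aspects of power ideals}, arXiv:2604.06601.

\bibitem[Eis]{Eis} D.~Eisenbud,
\emph{The geometry of syzygies}, Graduate Texts in Mathematics 229,
Springer, 2005.

\bibitem[EFL]{EFL} C.~Eur, A.~Fink, M.~Larson,
\emph{Vanishing theorems for combinatorial geometries},
arXiv:2510.05207.

\bibitem[FY]{FY} M.~Falk, S.~Yuzvinsky,
\emph{Multinets, resonance varieties, and pencils of plane curves},
arXiv:math/0603166.

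\bibitem[GST]{GST} M.~Garrousian, A.~Simis, \c{S}.~Toh\v{a}neanu,
\emph{A blowup algebra of hyperplane arrangements}, arXiv:1701.03470.

\bibitem[Har]{Har} R.~Hartshorne,
\emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer,
1977.

\bibitem[OS]{OS} P.~Orlik, L.~Solomon,
\emph{Combinatorics and topology of complements of hyperplanes},
Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[OT]{OT} P.~Orlik, H.~Terao,
\emph{Commutative algebras for arrangements}, Nagoya Math. J.
\textbf{134} (1994), 65--73.

\bibitem[PS]{PS} N.~Proudfoot, D.~Speyer,
\emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47}
(2006), 161--166.

\bibitem[Sch]{Sch} H.~Schenck,
\emph{Resonance varieties via blowups of $\PP^2$ and scrolls},
arXiv:1012.0931.

\bibitem[ST]{ST} H.~Schenck, \c{S}.~Toh\v{a}neanu,
\emph{The Orlik-Terao algebra and $2$-formality}, arXiv:0901.0253.

\bibitem[Ter]{Ter} H.~Terao,
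\emph{Algebras generated by reciprocals of linear forms}, J. Algebra
\textbf{250} (2002), 549--558.

\end{thebibliography}

\end{document}
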